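\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A short proof of Krumm's conjecture]{A short proof of Krumm's conjecture on Tamagawa numbers of elliptic curves with $C_{13}$ torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_E$ be the product of the Tamagawa numbers of an elliptic curve $E$ with a point of order $13$ over a quadratic field. Lorenzini showed that $13$ divides $c_E$, and Najman, confirming a conjecture of Krumm, showed that it does so to an even power. We give a short proof of this theorem, with no equations for modular curves and no machine computation. The main step is a brief argument with the Tate curve that applies to all primes at once. We also show that $c_E$ is a square or twice a square.
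\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $v$ be a finite prime of $K$, with completion $K_v$ and residue field $k_v$. The points with nonsingular reduction on a minimal Weierstrass equation form a subgroup $E_0(K_v)$ of $E(K_v)$. Its index $c_v=c_v(E)$ is the \textit{Tamagawa number} of $E$ at $v$, and we put
$$c_E:=\prod_v c_v.$$

Both $c_E$ and $\#E(K)_{tors}$ enter the formula of Birch and Swinnerton-Dyer, and the cancellation between them was investigated by Lorenzini \cite{lor} and Krumm \cite[Chapter 5]{kru}. One source of such cancellation is the reduction sequence
\begin{equation}\label{seq}
0\longrightarrow E_1(K_v)\longrightarrow E_0(K_v)\longrightarrow \widetilde E_{ns}(k_v)\longrightarrow 0,
\end{equation}
in which $E_1(K_v)$ has no torsion prime to the characteristic of $k_v$ \cite[Propositions VII.2.1 and VII.3.1]{sil}. When $k_v$ is small, this keeps torsion points of large prime order out of $E_0(K_v)$.

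Suppose that $K$ is quadratic and that $E(K)_{tors}$ is the cyclic group $C_{13}$. Lorenzini \cite[Proposition 1.3]{lor} showed that the $13$-adic valuation $v_{13}(c_E)$ is positive. Krumm showed that it is at least $2$ and conjectured that it is always even \cite[Proposition 5.3.4 and Conjecture 5.3.6]{kru}. The conjecture was settled by Najman \cite[Theorem 1.1]{naj}. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}\label{main}
If an elliptic curve $E$ over a quadratic field $K$ has a $K$-rational point of order $13$, then $v_{13}(c_E)$ is even and positive.
\end{theorem}

As in \cite{naj}, we pair each prime with its Galois conjugate, so the difficulty is to show that inert and ramified primes contribute nothing to $v_{13}(c_E)$. For $v\nmid 13$, Najman does this by studying the reductions of the cusps of $X_1(13)$, in two cases according to the residue characteristic modulo $13$. He then needs that $J_1(13)$ has rank $0$ over the sextic field $\Q(\zeta_{13})^+$, which he obtains by $2$-descents in Magma (see \cite{kn} for another approach to this rank), and that reduction is injective on the torsion over that field. For $v\mid 13$ he makes a separate computation with an explicit family of curves.

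We replace all of these steps by one local observation, Proposition \ref{split}. Galois conjugation acts on the point of order $13$ as multiplication by $\pm5$, up to an isomorphism of curves. At an inert or ramified prime $v\mid p$ of split multiplicative reduction, $E$ would be a Tate curve defined over $\Q_p$, and on that curve conjugation would actually multiply the point by $\pm5$. This is impossible, as $\pm5$ has order $4$ modulo $13$.

To our knowledge this argument is new. The remaining steps are known, and we prove them in full, with attribution. Beyond textbook material we use only the theorem of Mazur and Tate that $J_1(13)$ has $19$ points over $\Q$, which also underlies the proof in \cite{naj}.

In Theorem \ref{square} we push the same idea a little further and show that the whole odd part of $c_E$ is a square. We do not revisit the second result of \cite{naj}, which determines the curves with $v_{13}(c_E)=2$.

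\section{Points of order $13$ over quadratic fields}

Let $X$ be the modular curve $X_1(13)$ over $\Q$. For any field $L$ of characteristic $0$, the non-cuspidal points of $X(L)$ are in natural bijection with the $L$-isomorphism classes of pairs $(E,P)$ consisting of an elliptic curve over $L$ and an $L$-rational point of order $13$ \cite[Section 8]{di}. The curve $X$ has genus $2$, and six of its cusps are rational \cite{ogg}. Let $J$ be its Jacobian.

\begin{theorem}[Mazur--Tate \cite{mt}]\label{mazurtate}
The group $J(\Q)$ has order $19$.
\end{theorem}

Let $\iota$ be the automorphism $(E,P)\mapsto(E,5P)$ of $X$. It moves every pair with $\Aut(E)=\{\pm1\}$, and $(E,25P)=(E,-P)\simeq(E,P)$, so it has order $2$. The following fact is well known.

\begin{lemma}\label{involution}
The hyperelliptic involution of $X$ is $\iota$, and it fixes no cusp.
\end{lemma}

\begin{proof}
Let $A=\C/\Z[i]$. On $A[13]\simeq\Z[i]/(13)\simeq\F_{13}\times\F_{13}$, the automorphism $i$ acts with eigenvalues $5$ and $-5$. Each of its $24$ eigenvectors $Q$ satisfies $(A,5Q)=(A,\pm iQ)\simeq(A,Q)$. As $\#\Aut(A)=4$, this gives six distinct non-cuspidal fixed points of $\iota$. By the Riemann--Hurwitz formula, $\iota$ has exactly $6-4g$ fixed points, where $g$ is the genus of $X/\langle\iota\rangle$. Hence $g=0$ and there are no other fixed points.
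\end{proof}

From now on $K$ is a quadratic field with nontrivial automorphism $\sigma$, $E$ is an elliptic curve over $K$, and $P\in E(K)$ has order $13$. The next lemma is due to Bosman, Bruin, Dujella and Najman \cite[Section 4]{bbdn} and to Krumm \cite[Theorem 2.6.9]{kru}. As in \cite{bbdn}, the point is that the cusps account for all of $J(\Q)$, an idea that goes back to Ogg \cite{ogg}.

\begin{lemma}\label{conjugate}
The pairs $(E^\sigma,P^\sigma)$ and $(E,5P)$ are isomorphic over $K$. In particular, $j(E)\in\Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{involution}, the effective canonical divisors of $X$ are the fibres $y+\iota(y)$ of $X\to X/\langle\iota\rangle$. Let $S$ be the set of $\Q$-rational effective divisors of degree $2$ that are not fibres, and let $W$ be a $\Q$-rational canonical divisor. For $D\in S$, the Riemann--Roch theorem gives $h^0(D)=1+h^0(W-D)=1$. So $D\mapsto[D-W]$ maps $S$ injectively to $J(\Q)\setminus\{0\}$, and $\#S\leq18$ by Theorem \ref{mazurtate}.

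The six rational cusps give $21$ effective divisors of degree $2$. At most three of these are fibres, since different fibres are disjoint and $\iota$ fixes no cusp. At least $18$ of them therefore lie in $S$, and they exhaust it.

Now let $x=(E,P)\in X(K)$. The divisor $x+x^\sigma$ is $\Q$-rational and is not supported on the cusps, so it is not in $S$. Thus it is a fibre, which means that $x^\sigma=\iota(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use two standard facts about an elliptic curve $E$ over a finite extension $K_v$ of $\Q_p$. Both hold for every $p$.

\begin{itemize}
\item[(a)] (Kodaira--N\'eron; \cite[Theorem VII.6.1]{sil}.) Unless $E$ has split multiplicative reduction, $c_v\leq4$.
\item[(b)] (Tate; \cite[Lemma V.5.1 and Theorem V.5.3]{sil2}.) If $E$ has split multiplicative reduction, then it is isomorphic over $K_v$ to a Tate curve $T$, which is defined over $\Q_p(j(E))$. As $j(T)$ is not integral, $\Aut(T)=\{\pm1\}$.
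\end{itemize}

\begin{proposition}\label{split}
If $E$ has split multiplicative reduction at $v$, then $v^\sigma\neq v$.
\end{proposition}

\begin{proof}
Suppose that $v^\sigma=v$, and let $p$ be the rational prime below $v$. Then $\sigma$ extends to an automorphism of order $2$ of $K_v$ over $\Q_p$. Since $j(E)\in\Q$, fact (b) gives a $K_v$-isomorphism $(E,P)\simeq(T,Q)$, where $T$ is defined over $\Q_p$ and $Q\in T(K_v)$. By Lemma \ref{conjugate},
$$(T,Q^\sigma)\simeq(E^\sigma,P^\sigma)\simeq(E,5P)\simeq(T,5Q).$$
As $\Aut(T)=\{\pm1\}$, we get $Q^\sigma=\pm5Q$. Applying $\sigma$ again gives $Q=25Q=-Q$, which is absurd for a point of order $13$.
\end{proof}

The proof now ends with the pairing of primes from \cite{naj} and the argument at $2$ from \cite{lor,kru}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{conjugate} we have $E^\sigma\simeq E$ over $K$, so for every prime $v$,
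\begin{equation}\label{pair}
c_v(E)=c_{v^\sigma}(E^\sigma)=c_{v^\sigma}(E).
\end{equation}
If $13\mid c_v$, then $v^\sigma\neq v$ by (a) and Proposition \ref{split}. The primes that contribute to $v_{13}(c_E)$ thus come in pairs with equal contributions, and $v_{13}(c_E)$ is even.

Now take $v\mid2$. Then $\#k_v\leq4$, so a Weierstrass cubic over $k_v$ has at most $2\cdot4+1=9$ points. By \eqref{seq}, $E_0(K_v)$ has no point of order $13$. Hence $P$ has order $13$ in $E(K_v)/E_0(K_v)$, and $v_{13}(c_E)>0$.
\end{proof}

\section{The odd part of $c_E$}

The parity argument above applies unchanged to the $\ell$-adic valuation of $c_E$ for every prime $\ell\geq5$. To reach $\ell=3$ we use the \textit{false complex multiplication} by $\sqrt{-1}$ of \cite[Section 4]{bbdn}. There it acts on $E(K)$ and forces the rank to be even. Here we let it act on $E(K_v)/E_0(K_v)$.

\begin{theorem}\label{square}
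If an elliptic curve $E$ over a quadratic field $K$ has a $K$-rational point of order $13$, then $c_E$ is a square or twice a square.
\end{theorem}

\begin{proof}
By \eqref{pair}, the product of the $c_v$ with $v^\sigma\neq v$ is a square. Let $v^\sigma=v$. Then $c_v\leq4$ by (a) and Proposition \ref{split}, so it suffices to show that $c_v\neq3$.

Lemma \ref{conjugate} gives a $K$-isomorphism $\phi\colon E^\sigma\to E$ with $\phi(P^\sigma)=5P$. The automorphism $\alpha=\phi\circ\phi^\sigma$ of $E$ sends $P$ to $25P=-P$. Thus $1+\alpha$ kills a point of order $13$. Its degree is at most $4$, because $\deg(1+\alpha)+\deg(1-\alpha)=4$. Hence $\alpha=-1$.

Since $\sigma$ acts on $K_v$ and preserves the valuation, $R\mapsto\phi(R^\sigma)$ is an automorphism of the group $E(K_v)$ that preserves $E_0(K_v)$. Its square is $\alpha=-1$. So $E(K_v)/E_0(K_v)$ has an automorphism with square $-1$, and a group of order $3$ has none.
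\end{proof}

\end{document}
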